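\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\m}{\mathfrak{m}}
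\newcommand{\q}{\mathfrak{q}}
\newcommand{\mm}{/\!\!/}

\begin{document}

\title[Uniqueness of twisted equivariant K-theory]
{Compact Lie groups and uniqueness of twisted equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the uniqueness theorem of Antieau, Gepner and G\'omez for twisted
$K$-theory to compact Lie groups $G$. Twisted complex $G$-equivariant
$K$-theory is always unique on finite $G$-complexes, and it is unique on all
$G$-spaces if and only if $G$ is finite. For connected $G$, the real theory is
unique if and only if the rank is not one. If all groups are treated at once,
both theories are unique up to a contractible choice, together with their
$E_\infty$-structures.
\end{abstract}

\maketitle

\section{Introduction}

Many applications of twisted $K$-theory involve a group action. The best known
is the description of the Verlinde ring by Freed, Hopkins and Teleman. The
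equivariant theory has been constructed from projective Hilbert bundles,
central extensions of groupoids and operator algebras
\cite{as,beju,fht,txl}, and one would like to know that the outcome does not
depend on the construction. When no group acts, this is the theorem of
Antieau, Gepner and G\'omez \cite{agg}:
\begin{equation}\label{eq:agg}
[K(\ZZ,3),BGL_1K]\cong\ZZ,\qquad [K(\ZZ/2,2),BGL_1KO]\cong\ZZ/2 .
\end{equation}
An equivariant theory is not determined by its underlying nonequivariant
theory, so \eqref{eq:agg} leaves the equivariant question open. That question
is the subject of this paper.

Let $G$ be a compact Lie group and let $\K$ be $K$ or $KO$. A \emph{twist}
over a $G$-space $Y$ assigns, coherently, to each point of each $Y^H$ an
invertible $\K_H$-module in genuine $H$-spectra. Free modules do not suffice,
since the $K$-theory of projective representations is already a twist over a
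point. For pointed $Y$, let $\Tw_G(Y;\K)$ be the space of twists trivialized
at the base point. For a compact abelian Lie group $A$ put
\[
X_G(A)=\Map(EG,B^2A).
\]
The $G$-spaces $X_G(U(1))$ and $X_G(\ZZ/2)$ represent the Borel cohomology
groups $H^3_G(-;\ZZ)$ and $H^2_G(-;\ZZ/2)$. In the spirit of \cite{agg}, a
\emph{definition} of twisted $G$-equivariant $K$-theory is an element of one
of the groups
\[
\T_\CC(G)=\pi_0\Tw_G(X_G(U(1));K),\qquad
\T_\RR(G)=\pi_0\Tw_G(X_G(\ZZ/2);KO).
\]
For $G=1$ these are the groups in \eqref{eq:agg}. Forgetting the action
gives a homomorphism to $\ZZ$ or $\ZZ/2$, which we call the \emph{degree}. In
the complex case it is the effect of the underlying map on $\pi_3$, normalized
so that the usual action of line bundles has degree one.

\begin{theorem}\label{thm:complex}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item Two elements of $\T_\CC(G)$ of the same degree pull back to equivalent
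twists along every $G$-map $Y\to X_G(U(1))$ with $Y$ a finite $G$-CW complex.
\item If $G$ is finite, the degree is an isomorphism $\T_\CC(G)\cong\ZZ$.
\item If $G$ is infinite, $\T_\CC(G)$ has uncountably many elements of each
degree.
\end{enumerate}
\end{theorem}

The real case has a quite different answer.

\begin{theorem}\label{thm:real}
\begin{enumerate}
\item Let $G$ be connected. If its rank is not $1$, the degree is an
isomorphism $\T_\RR(G)\cong\ZZ/2$. If its rank is $1$, then $\T_\RR(G)$ is
uncountable.
\item Let $G$ be finite. If $|G|$ is even, then $\T_\RR(G)$ is uncountable. If
$|G|$ is odd, then $\T_\RR(G)$ has order $2^b$, where $b$ is the number of
orbits of conjugacy classes under $g\mapsto g^2$ and $g\mapsto g^{-1}$. In
particular, the degree is an isomorphism only for $G=1$.
\end{enumerate}
\end{theorem}

For example, twisted real $K$-theory is unique for $SU(3)$ and not for
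$SU(2)$. The case $G=1$ of the two theorems is \eqref{eq:agg}.

Geometric constructions are usually made for all groups at once and are
natural in homomorphisms. This is expressed by a twist over the global space
$\B^2A$ whose value at $H$ is $\Map(BH,B^2A)$. Such a twist restricts to one
over $X_G(A)$ for every $G$. Under this naturality requirement all the exotic
definitions disappear.

\begin{theorem}\label{thm:global}
Let $A$ be a compact abelian Lie group. The spaces of pointed twists over
$\B^2A$ are homotopy discrete, and there are natural equivalences
\[
\Tw(\B^2A;K)\simeq\Hom(A,U(1)),\qquad \Tw(\B^2A;KO)\simeq\Hom(A,O(1)).
\]
For $1\le n\le\infty$, the space of $E_n$-structures on each such twist is
contractible.
\end{theorem}

Thus two global definitions of the same degree are equivalent in an
essentially unique way, and the equivalence respects products. The uniqueness
of the equivalence fails in the setting of \eqref{eq:agg}. There the homotopy
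classes of automorphisms of a definition are in bijection with
$\tilde K^0(K(\ZZ,3))\cong\Ext(\QQ,\ZZ)$.

We do not determine $\T_\RR(G)$ for disconnected groups of positive dimension.
As in \eqref{eq:agg}, the twists considered here are the ungraded ones.

\medskip

The proof in \cite{agg} uses the splitting of $GL_1K$ and the Adams--Priddy
theorem. We use neither. We linearize the problem by passing to Thom spectra,
which we study through their geometric fixed points. In the complex case, the
obstruction to trivializing a twist of degree zero vanishes after completion
at each maximal ideal of the representation ring. It therefore vanishes on
finite complexes, and what remains is a $\lim^1$ term. In the real case, the
classifying space is covered by pieces on which the twist is trivial, and the
transition functions are units in a completed representation ring.
Theorem~\ref{thm:global} is proved by resolving $\B^2A$ by classifying spaces
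of tori.

The closest earlier work after \cite{agg} is nonequivariant. Hebestreit and
Sagave \cite{hs} compare the homotopical and operator algebraic models
multiplicatively. Sati and Westerland \cite{sw} classify twists of Morava
$K$- and $E$-theory as algebra maps out of group rings.
Lemmas~\ref{lem:modp} and~\ref{lem:idem} follow their idea and the use of
$K_*(\CC P^\infty)$ by Khorami \cite{khorami}. On the equivariant side,
Lemma~\ref{lem:dense} is a form of the descent principle of Mathew, Naumann
and Noel \cite{mnn}. The global action of line bundles on $K$-theory is
studied by Schwede \cite{schwede-loc}. Linskens, Meier and Neugebauer
\cite{lmn} prove the uniqueness of untwisted global complex $K$-theory, also
by a reduction to tori.

Section~\ref{sec:comp} fixes the definitions and contains the computations.
The three theorems are proved in Section~\ref{sec:unique}. The appendix
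supplies the facts about units that are needed in the real case.

\medskip

\paragraph{\bf Notation:} Subgroups are closed. The letter $S$ always denotes
a topologically cyclic group, that is, the product of a torus and a finite
cyclic group. We write $\widehat H$ for the character group, $R(H)$ for the
complex representation ring, $\beta$ for the Bott class and $\psi$ for complex
conjugation. The fixed points and geometric fixed points of $K_H$ are $K^H$
and $\Phi^HK$. For a family $\F$ of subgroups, $E\F$ is its universal space
and $\tilde E\F$ is the unreduced suspension of $E\F$. The ring of
integer-valued polynomials in $w$ is $\Int\subset\QQ[w]$.

\section{Equivariant cohomology computations}\label{sec:comp}

We first make the definitions precise. A global space is a presheaf of spaces
on the $\infty$-category whose objects are symbols $\B H$, for $H$ compact
Lie, with $\Map(\B H,\B G)=\Hom(H,G)_{hG}$. A $G$-space $Y$ has a quotient
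$Y\mm G\to\B G$, whose fiber over $f\colon H\to G$ is $Y^{f(H)}$. The quotient
preserves colimits, sends $G/H$ to $\B H$, and pulls back along $f$ to
$f^*Y\mm H$; see \cite{gh,rezk}.

Global $K$-theory is a commutative global ring spectrum with an action of
$\psi$; see \cite[\S6.4]{schwede} and \cite{schwede-loc}. By the main theorem
of \cite{lnp}, it gives coherent maps of commutative rings
$f^*\K_G\to\K_H$, which are equivalences for injective $f$. Here
$KO_G=K_G^{h\ZZ/2}$. Hence $\B H\mapsto\Mod(\K_H)$ is a presheaf of symmetric
monoidal $\infty$-categories. Let $\M$ be its extension to global spaces which
takes colimits to limits, and put $\M_G(Y)=\M(Y\mm G)$. A twist is an
invertible object of $\M(Z)$ or $\M_G(Y)$. The spaces $\Tw(Z;\K)$ and
$\Tw_G(Y;\K)$ are the fibers of restriction of twists to the base point. A
pointed twist is trivial as soon as it is equivalent to the unit $\one$,
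because automorphisms of $\one$ extend from the base point.

We use the following known facts.
\begin{enumerate}
\item[(A)] We have $\pi_*K^H=R(H)[\beta^{\pm1}]$. By Bott periodicity,
$\pi_*\Phi^HK$ is obtained from this ring by inverting the Euler classes of
the complex representations $V$ with $V^H=0$. If $C$ is cyclic of order $n$,
then $\pi_0\Phi^CK=\ZZ[\zeta_n,1/n]$.
\item[(B)] The ring $R(G)$ is finitely generated, and $R(H)$ is a finite
$R(G)$-module for $H\subset G$. There are finitely many conjugacy classes of
Cartan subgroups. They are topologically cyclic, and every $S\subset G$ lies
in one of them \cite{segal}.
\item[(C)] We have $K_G\simeq KO_G\wedge C\eta$, and $KO_G\to K_G$ is a
faithful $\ZZ/2$-Galois extension \cite{mnn}. By Galois descent,
$\Tw(-;KO)\simeq\Tw(-;K)^{h\ZZ/2}$, and likewise for $\Tw_G$.
\item[(D)] For a torus $T$, the only invertible $K_T$-modules are $K_T$ and
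$\Sigma K_T$. Indeed, $\Mod(K_T)\simeq\Mod(K^T)$ by \cite{mnn}, and $R(T)$ is
regular with trivial Picard group, so \cite[Theorem~2.4.6]{ms} applies.
\item[(E)] If $G$ is connected with maximal torus $T$, then
$K_G\to F(G/T_+,K_G)$ has a $K_G$-linear retraction, given by holomorphic
induction \cite{atiyah}.
\item[(F)] We have $K_0(\CC P^\infty)=\Int$, and $\beta w$ is the Hurewicz
image of a generator of $\pi_2\CC P^\infty$ \cite{ahs}. The ring $\Int/p$
consists of the locally constant functions $\ZZ_p\to\FF_p$, so all its modules
are flat. The space $K(\ZZ/2,2)$ is $K$-acyclic \cite{ah}.
\end{enumerate}

The constant functor $\Mod(\K_G)\to\M_G(Y)$ has a left adjoint
$L\mapsto Y^L$, the Thom spectrum. It is the colimit of the modules
$G_+\wedge_HL_y$ over the orbits $y\colon G/H\to Y$. The natural map
\begin{equation}\label{eq:phi}
\colim_{y\in Y^H}\Phi^HL_y\longrightarrow\Phi^H(Y^L)
\end{equation}
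is an equivalence. To see this, use colimits to reduce to $Y=G/J$ and
$L=\K_J\wedge J/J'_+$. The assertion then says that $(G/J')^H$ is the colimit
of its fibers over $(G/J)^H$.

By a subobject of a $G$-space or global space we mean a compatible choice of
path components in its fixed point spaces. We call it \emph{dense} if it
contains all components at every topologically cyclic group.

\begin{lemma}\label{lem:dense}
A map in $\M_G(Y)$ is an equivalence if it induces an equivalence on $\Phi^S$
at each point of $Y^S$, for every $S\subset G$. Restriction to a dense
subobject induces an equivalence on $\M_G$, respectively on $\M$.
\end{lemma}
\begin{proof}
Suppose that $H$ is not topologically cyclic. Its Cartan subgroups are proper,
so by (B) there is a representation $V$ with $V^H=0$ in which each of them has
a nonzero fixed vector. The Euler class of $V$ has zero character. Thus
$\Phi^HK=0$. Also $\Phi^HKO=0$, by (C) and the nilpotence of $\eta$. Geometric
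fixed points detect equivalences, which proves the first claim.

For a dense subobject of a $G$-space, we reduce by colimits to the case of an
orbit $G/H$. We then have to treat the $H$-map $E\F\to *$, where $\F$ contains
all $S\subset H$. Each $(E\F)^S$ is contractible. So \eqref{eq:phi} and the
first claim show that the unit and counit of the Thom spectrum adjunction are
equivalences.

For a dense subobject $U$ of a global space $Z$, we reduce likewise to
$Z=\B H$. Let $\F$ be the family generated by all $S\subset H$, and put
$U'=E\F\mm H\subset U$. The pullback of $U'$ along $f\colon J\to H$ is
$E(f^{-1}\F)\mm J$, and $f^{-1}\F$ contains all $S\subset J$. So
$\M(W)\to\M(W\times_ZU')$ is an equivalence for representable $W$ over $Z$,
and hence for all $W$ over $Z$. Now take $W=Z$ and $W=U$.
\end{proof}

A pointed twist $L$ over a $G$-space $Y$ gives a cofiber sequence
\[
\Sigma^{-1}Q_L\xrightarrow{\ \delta_L\ }\K_G\longrightarrow Y^L
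\longrightarrow Q_L .
\]
By adjunction, $\delta_L=0$ if and only if there is a map $L\to\one$ which is
the identity at the base point. If $Y^S$ is connected and $\K=K$, the fibers
of $L$ over $Y^S$ are free $K_S$-modules. They are classified by a map
$f_S\colon Y^S\to BGL_1K^S$.

\begin{lemma}\label{lem:thom}
Suppose that $Y^S$ is connected for every $S\subset G$.
\begin{enumerate}
\item The twist $L$ is trivial if and only if $\delta_L=0$.
\item If $\K=K$ and $Q_L/p=0$ for some prime $p$, then every $f_S$ is zero on
homotopy groups.
\end{enumerate}
\end{lemma}
\begin{proof}
A map $L\to\one$ which is the identity at the base point is an equivalence at
every point of $Y^S$, so (1) follows from Lemma~\ref{lem:dense}. In (2), the
map $K_G\to(K_G)^\wedge_p$ extends over $Y^L$. Restrict the extension to $Y^S$
and take $S$-fixed points. We obtain a map from the Thom spectrum of $f_S$ to
$(K^S)^\wedge_p$ which extends the unit. Hence $f_S$ becomes null in
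$BGL_1((K^S)^\wedge_p)$. Finally, $R(S)$ injects into its $p$-completion.
\end{proof}

We now turn to the complex case. Through Proposition~\ref{prop:ml}, put
$X=X_G(U(1))$. The integral cohomology of $BS$ is even, so
\[
X^S\simeq K(\widehat S,1)\times K(\ZZ,3).
\]
In particular, Lemma~\ref{lem:thom} applies to $X$.

\begin{lemma}\label{lem:modp}
Let $E$ be a commutative $K$-algebra with torsion-free homotopy groups, and
let $\pi$ be a finite abelian group whose order is invertible in $\pi_0E$.
Suppose that $f\colon K(\pi,1)\times K(\ZZ,3)\to BGL_1E$ is zero on homotopy
groups. Then the map from $E$ to the Thom spectrum $Mf$ is an equivalence
modulo every prime.
\end{lemma}
\begin{proof}
We have $Mf\simeq E\wedge_{E[\pi\times\CC P^\infty]}E$, where one module
structure is trivial and the other is given by $\Omega f$. The two ring maps
$E_*[\pi]\otimes\Int\to E_*$ agree on $\pi$ and on $w$. So they agree
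rationally, and hence they are equal. The K\"unneth spectral sequence for
$Mf/p$ therefore starts with
\[
\Tor^{E_*[\pi]\otimes\Int}(E_*,E_*/p)\cong
\Tor^{\Int/p}(\FF_p,\FF_p)\otimes E_*/p=E_*/p .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $L\in\Tw_G(X;K)$ have degree zero and let $C\subset G$ be finite cyclic.
Then $f_C$ is zero on homotopy groups and $\Phi^CQ_L$ is rational.
\end{proposition}
\begin{proof}
The first assertion implies the second, by \eqref{eq:phi} and
Lemma~\ref{lem:modp} with $E=\Phi^CK$. We prove the first by induction on
$|C|$. For $C=1$ it is the hypothesis. Otherwise let $p$ be a prime dividing
$|C|$. Then $\Phi^CQ_L/p=0$ by (A), and $\Phi^{C'}Q_L/p=0$ for all proper
subgroups $C'\subset C$ by induction. So $Q_L/p$ is zero as a $C$-spectrum.
Now apply Lemma~\ref{lem:thom}(2) with $C$ in place of $G$.
\end{proof}

\begin{proposition}\label{prop:phantom}
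Let $L\in\Tw_G(X;K)$ have degree zero, and let $Y\to X$ be a pointed map from
a finite $G$-CW complex. Then the restriction map of spectra of $K_G$-module
maps
\[
N=\map(Q_L,K_G)\longrightarrow N'=\map(Q_{L|Y},K_G)
\]
is zero on homotopy groups.
\end{proposition}
\begin{proof}
Let $\m\subset R(G)$ be a maximal ideal. Its residue field is finite, so we
may write $\m=(x_1,\dots,x_k)$ with $x_1$ a prime number. We claim that the
iterated cofiber $Q_L/(x_1,\dots,x_k)$ is zero. It suffices to check this on
each $\Phi^S$. For finite $S$, use Proposition~\ref{prop:cyclic}. For infinite
$S$, the ring $R(S)/\m R(S)$ is finite while $\widehat S$ is infinite. So
$1-\alpha\in\m R(S)$ for some nontrivial character $\alpha$. By (A), $\m$ then
generates the unit ideal of $\pi_0\Phi^SK$. This proves the claim.

It follows that $N/(x_1,\dots,x_k)=0$, so the derived completion $N^\wedge_\m$
is zero. On the other hand, $Q_{L|Y}$ is compact, so it lies in the thick
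subcategory generated by the modules $K_G\wedge G/H_+$. By (B), each $\pi_iN'$
is a finitely generated $R(G)$-module. Hence the homotopy groups of the
completion of $N'$ are the groups $(\pi_iN')^\wedge_\m$ \cite{gm}. The image
of $\pi_iN$ thus vanishes in $(\pi_iN')^\wedge_\m$ for every $\m$, and so it
is zero.
\end{proof}

Let $X_0\subset X$ be the dense subobject formed by the base point components.
Its fixed point spaces are connected and have countable homotopy groups, and
$G$ has countably many conjugacy classes of subgroups. So $X_0$ has a model
built from the base point by attaching countably many based cells
$G/H_+\wedge D^i$ with $i\ge1$. Write it as an increasing union of finite
subcomplexes $Y_n$. All the spaces $Y_n^H$ are connected.

\begin{proposition}\label{prop:ml}
If $G$ is infinite, the tower $\{\tilde K^0_G(Y_n)\}$ does not satisfy the
Mittag-Leffler condition.
\end{proposition}
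\begin{proof}
The group $\tilde K_G^0(X)$ surjects onto the limit of the tower. By
Proposition~\ref{prop:phantom} with $L=\one$, the limit is zero. If the tower
were Mittag-Leffler, its stable images would therefore be zero. So it is
enough to find $m$ such that $\tilde K^0_G(Y_n)\to\tilde K^0_G(Y_m)$ is
nonzero for all $n\ge m$.

Let $T\ne1$ be a maximal torus, let $W=N_G(T)/T$, and let $W_0$ be the kernel
of the action of the finite group $W$ on $\widehat T$. Since
$X^T\simeq K(\widehat T,1)\times K(\ZZ,3)$, we have $H_4(X^T;\QQ)\ne0$. The
group $W_0$ acts on $X^T$ by $H$-maps which are the identity on homotopy
groups, so it acts trivially on rational homology. By averaging, we find $m$
and a $W_0$-invariant class $x\in H_4(Y_m^T;\QQ)$ whose image in
$H_4(X^T;\QQ)$ is nonzero.

Fix $n\ge m$. Given $a\in\tilde K^0_T(Y_n)$, restrict it to
$\tilde K^0(Y_n^T)\otimes R(T)$ and evaluate the Chern character on $x$. This
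defines an element $\langle a,x\rangle$ of the fraction field of $R(T)$. The
restriction is an isomorphism after inverting Euler classes, so we can choose
$a$ with $\langle a,x\rangle\ne0$.

Let $\mathrm{tr}\colon\tilde K^0_T(Y_n)\to\tilde K^0_G(Y_n)$ be induced by the
equivariant Becker--Gottlieb transfer of $G/T$. The functor $\Phi^T$ takes
this transfer to that of the finite set $(G/T)^T=W$. Hence, for
$\chi\in\widehat T$,
\[
\langle\mathrm{tr}(\chi a),x\rangle
=\sum_{\omega\in W}\omega(\chi)\,\langle\omega a,x\rangle .
\]
The homomorphisms $\chi\mapsto\omega(\chi)$, for $\omega\in W/W_0$, are
linearly independent by Dedekind's lemma. The coefficient of the identity is
$|W_0|\langle a,x\rangle\ne0$. So some $\mathrm{tr}(\chi a)$ pairs
nontrivially with $x$, and its restriction to $Y_m$ is nonzero.
\end{proof}

For the rest of the section put $X=X_G(\ZZ/2)$. If $|\pi_0S|$ is odd, each
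component of $X^S$ is a $K(\ZZ/2,2)$. If $|\pi_0S|$ is even, each component is
a $K(\ZZ/2,1)\times K(\ZZ/2,2)$. In the second case $2$ is invertible in
$\Phi^SK$, since a character $\sigma$ of order two satisfies
$(1-\sigma)^2=2(1-\sigma)$. By (F) and (C),
\begin{equation}\label{eq:acyclic}
\text{every component of $X^S$ is $\Phi^S\K$-acyclic.}
\end{equation}

\begin{lemma}\label{lem:idem}
The space $\Map_*(K(\ZZ/2,2),BGL_1K^G)$ is equivalent to the set of
idempotents of $R(G)/2$, compatibly with restriction and with $\psi$.
\end{lemma}
\begin{proof}
This is the space of associative $K$-algebra maps $K[\RR P^\infty]\to K^G$.
Since $K[\RR P^\infty][1/2]\simeq K[1/2]$, the arithmetic square lets us
replace $K^G$ by its $2$-completion $E$. The $2$-adic $K$-cohomology of
$\RR P^\infty$ is free on the two group-like elements $1$ and $\sigma$. Hence
$K[\RR P^\infty]^\wedge_2\simeq K^\wedge_2\times K^\wedge_2$ as an algebra,
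and one factor is singled out by the augmentation. An algebra map from this
product to $E$ is a decomposition of the $E$-module $E$ into two summands.
Since $E$ is commutative, the mapping spectra between the two summands vanish.
So the space of decompositions is the set of idempotents of
$\pi_0E=R(G)^\wedge_2$, or equivalently of $R(G)/2$.
\end{proof}

\begin{proposition}\label{prop:torus}
Let $G=T$ be a torus of rank at least $2$. If $L\in\Tw_T(X;K)$ has trivial
underlying nonequivariant twist, then $L$ is trivial.
\end{proposition}
\begin{proof}
We have $\pi_0X^T=\widehat T/2$. For $\tau\in\widehat T/2$, let
$X_\tau\subset X$ consist of the component of $\tau$ in each $X^H$. The union
of the $X_\tau$ is dense, because $\widehat T/2\to\widehat S/2=\pi_0X^S$ is
onto.

We first show that $L_0=L|X_0$ is trivial. The ring $R(T)/2$ is a domain, so
Lemma~\ref{lem:idem} and the hypothesis show that $f_T$ is null. If $|\pi_0S|$
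is odd, then $X_0^T\simeq X_0^S$, and so $\Phi^SQ_{L_0}=0$ by \eqref{eq:phi}
and \eqref{eq:acyclic}. If $|\pi_0S|$ is even, then $2$ is invertible in
$\Phi^SK$. Thus $Q_{L_0}/2=0$, and every $f_S$ is zero on $\pi_1$ by
Lemma~\ref{lem:thom}(2). For even $|\pi_0S|$, the Atiyah--Hirzebruch spectral
sequence for $\Phi^SQ_{L_0}$ now has constant coefficients in which $2$ is
invertible, so it vanishes. Hence $Q_{L_0}=0$, and $L_0$ is trivial.

Translation by $\tau$ identifies $X_0$ with $X_\tau$, and the fiber of $L$ at
$\tau$ is $K_T$ by (D). So the same argument trivializes $L$ on each $X_\tau$.

Enumerate $\widehat T/2$ as $\tau_0,\tau_1,\dots$. Let $k\geq1$, and suppose
that $L$ has been trivialized on $\bigcup_{j<k}X_{\tau_j}$. Let
$D\subset\widehat T$ be the union of the cosets $\tau_k-\tau_j$ for $j<k$. A
class in $\widehat T/2$ restricts to zero in $H^2(BH;\ZZ/2)$ exactly when it
contains a character which is trivial on $H$. Therefore
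\[
X_{\tau_k}\cap\bigcup_{j<k}X_{\tau_j}\simeq X_{\tau_k}\times E\F,
\]
where $\F$ is generated by the kernels of the characters in $D$. The two
trivializations on this intersection differ by a unit of its $K^0_T$, which is
$K^0_T(E\F)$ by \eqref{eq:acyclic}. The space $E\F$ is the colimit of the unit
spheres in the finite sums $V$ of characters from $D$. Such a sphere has
$K_T^0=R(T)/e(V)$ and $K^1_T=0$, where $e(V)$ is the Euler class. Thus
$K^0_T(E\F)$ is the ring $\widehat R_D$ of the appendix. By
Proposition~\ref{prop:units2}, the unit comes from $R(T)$. We absorb it into
the trivialization on $X_{\tau_k}$ and glue. Induction and
Lemma~\ref{lem:dense} finish the proof.
\end{proof}

The next computation allows us to descend from $K$ to $KO$. It uses the
equivariant formal group of $K$-theory, in the sense of \cite{cgk}.

\begin{proposition}\label{prop:norms}
For every compact Lie group $G$ we have $\tilde K^{2i}_G(X)=0$ for all $i$.
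Every $\psi$-invariant element of $\tilde K^3_G(X)$ has the form $y+\psi y$.
\end{proposition}
\begin{proof}
Put $R=R(G)$ and $R_0=R^\psi$. Then $R_0$ is a finitely generated ring and $R$
is finite over it. Let $P=\Map(EG,BU(1))$, with universal line bundle $z$.
This $G$-space is the colimit of the projective spaces of the
complexifications $V$ of the real representations. The sequence
$\ZZ/2\to U(1)\to U(1)$ gives a map $P\to X$. Its image is dense because
$H^3(BS;\ZZ)=0$. Its \v Cech nerve $P^{\bullet+1}$ is the bar construction for
$P$ acting on itself through squaring. Inversion on $U(1)$ induces an
automorphism $\iota$ of this simplicial object over $X$.

Let $f_V(z)=\sum_i(-1)^i\lambda^i(V)z^{\dim V-i}\in R_0[z]$, and put
\[
\A=\colim_V\Hom_{R_0}(R_0[z]/f_V,R_0).
\]
This is a free $R_0$-module, with a product dual to $z\mapsto z\otimes z$. By
the projective bundle theorem,
$K^t_G(P^n)=\Hom_{R_0}(\A^{\otimes n},K^t_G(*))$. The operator $\psi\iota^*$
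fixes $z$, so it acts only on the coefficients $K_G^t(*)$. Let $C_\bullet$ be
the complex of free modules associated with $\A^{\otimes\bullet+1}/R_0$.

Let $R_0\to k$ be a map to an algebraically closed field. The roots of
$f_{V\otimes V'}$ in $k$ are the products of those of $f_V$ and $f_{V'}$, and
each $V$ is self-dual. So the roots of all the $f_V$ form a subgroup
$\Gamma\subset k^\times$, and each root occurs with unbounded multiplicity.
Thus $\A\otimes k$ is the algebra $k[\Gamma]\otimes\Int$ of distributions on
the multiplicative group with support in $\Gamma$. The homology of
$\A^{\otimes\bullet+1}\otimes k$ is $\Tor^{\A\otimes k}(\A\otimes k,k)$,
formed along squaring. The factor $k[\Gamma]$ contributes
$k[\Gamma/\Gamma^2]$ in degree zero, since the order of $\Gamma\cap\{\pm1\}$
is invertible in $k$. On $\Int\otimes k$, squaring is $w\mapsto2w$. This is an
automorphism unless $k$ has characteristic $2$. In characteristic $2$ it is
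induced by the injection $2\colon\ZZ_2\to\ZZ_2$, as in (F). In both cases this
factor contributes $k$ in degree zero. We conclude that $C_\bullet\otimes k$
has homology only in degree zero. For $k=\overline{\FF}_2$ it is acyclic,
since then $\Gamma=\Gamma^2$.

It follows that $H_i(C_\bullet\otimes N)=0$ for all $i>0$ and all finitely
generated $N$, by Noetherian induction on the support. Indeed, take
$N=R_0/\mathfrak p$. The statement for the proper quotients of $N$ shows that
$H_i(C_\bullet\otimes N)$ is torsion-free over $N$, and the previous paragraph
shows that it is torsion. So $C_\bullet$ resolves a flat module $M$. Being
countable and flat, $M$ has projective dimension at most one. Moreover
$M=\m M$ for all maximal ideals $\m$ containing $2$. A finitely generated
quotient of $M$ is therefore $2$-divisible. Hence
\begin{equation}\label{eq:hom}
\Hom_{R_0}(M,N)=0\quad\text{if $N$ is finitely generated and }
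\textstyle\bigcap_j2^jN=0.
\end{equation}
So the spectral sequence of $P^{\bullet+1}$ is concentrated on one line. It
gives $\psi$-equivariant isomorphisms
\[
\tilde K^{t+1}_G(X)\cong\Ext^1_{R_0}(M,K^t_G(*)),
\]
which proves the first assertion.

Put $R'=K^2_G(*)=R\beta^{-1}$. The involution $\psi$ permutes a basis of $R$
and sends $\beta$ to $-\beta$. So, with $J=(1-\psi)R'$, the sequence
$R'\xrightarrow{1+\psi}R'\to J\to0$ is exact, and $R'/J$ is a sum of copies of
$\ZZ$ and $\ZZ/2$. The functor $\Ext^1(M,-)$ is right exact. By
\eqref{eq:hom}, it takes $J\subset R'$ to an injection. Hence the kernel of
$1-\psi$ on $\Ext^1(M,R')$ is the image of $1+\psi$.
\end{proof}

\section{Uniqueness of twisted equivariant $K$-theory}\label{sec:unique}

We start with the global theorem, since it also provides definitions of every
degree for each group.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
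Choose an exact sequence $1\to A\to T\to T'\to1$ in which $T$ and $T'$ are
tori, with character groups $\Lambda$ and $\Lambda'$. The value of $\B T$ at
$H$ is $\Map(BH,BT)$, so there is a fiber sequence
\[
\B T\to\B T'\to\B^2A\to\B^2T .
\]
Since $H^3(BS;\ZZ)=0$, the image of $\B T'\to\B^2A$ is dense. This image is
the colimit of the \v Cech nerve $\B(T'\times T^\bullet)$, the bar
construction for the action of $T$ on $T'$. By Lemma~\ref{lem:dense},
\[
\Tw(\B^2A;K)\simeq\Tot\Tw(\B(T'\times T^\bullet);K).
\]

Put $\Lambda^\bullet=\Lambda'\oplus\Lambda^{\oplus\bullet}$. The terms on the
right are infinite loop spaces, and they are connected by (D). Their $\pi_1$
is the group of units of augmentation one in $\ZZ[\Lambda^\bullet]$, which is
$\Lambda^\bullet$. Each higher odd homotopy group is the augmentation ideal
$I^\bullet\subset\ZZ[\Lambda^\bullet]$, and the even ones vanish.

The cosimplicial group $\ZZ[\Lambda^\bullet]$ is the cobar complex of the
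coalgebra $\ZZ[\Lambda]$ with coefficients in $\ZZ[\Lambda']$. Comodules over
$\ZZ[\Lambda]$ are $\Lambda$-graded groups, and taking the part of weight zero
is exact. As $\Lambda'\to\Lambda$ is injective, the cohomology is $\ZZ$ in
degree zero. Thus $I^\bullet$ is acyclic, and the Postnikov layers above
$\pi_1$ contribute nothing to the totalization. The normalization of
$\Lambda^\bullet$ is the complex $\Lambda'\to\Lambda$ in degrees $0$ and $1$.
Its cohomology is $\widehat A$ in degree $1$. So
$\Tw(\B^2A;K)\simeq\widehat A$.

For $A=T=U(1)$, let $\kappa$ be the twist which corresponds to the identity
character. Its loop map is the unit given by the universal line bundle. Every
character $\chi$ of a general $A$ extends to $T$. Comparing resolutions shows
that the equivalence sends $\chi$ to $\chi^*\kappa$. It is therefore natural
and independent of choices. Conjugation acts on $\Lambda^\bullet$ by $-1$, so
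(C) gives the statement for $KO$.

Let $\mathbf P$ be the presheaf of Picard spaces of the categories
$\Mod(\K_H)$. The space of $E_n$-maps $\B^2A\to\mathbf P$ is
$M_n(A)=\Map_*(B^n\B^2A,B^n\mathbf P)$, where deloopings are formed
objectwise. We have shown that $M_0$ is a discrete additive functor of $A$.
Suppose that $M_n\simeq M_0$. The bar construction gives
\[
M_{n+1}(A)\simeq\Tot\Map_*(B^n\B^2(A^\bullet),B^{n+1}\mathbf P).
\]
The term in degree zero is a point, so only the base point components matter.
These are the spaces $K(M_0(A)^{\oplus\bullet},1)$, whose totalization is
$M_0(A)$. Thus the forgetful map $M_{n+1}\to M_n$ is an equivalence. The case
$n=\infty$ follows by passing to the limit.
\end{proof}

Pulling back along $X_G(A)\mm G\to\B^2A$ turns a global twist into a
$G$-equivariant one. The twist $\kappa$ has degree one. The nontrivial global
real twist also has degree one, since its loop map is the line bundle $\sigma$
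on $\RR P^\infty$. So both degree maps are onto for every $G$, and it remains
to study their kernels.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Put $X=X_G(U(1))$, and let $L\in\Tw_G(X;K)$ have degree zero.

(1) Add a disjoint base point to $Y$. For each cell $G/H\times D^i$ of $Y$,
and each Cartan subgroup $S\subset H$ up to conjugacy, attach a cylinder
$G/S\times[0,1]$ joining the center of the cell to the base point. The result
$Y'$ is equivalent to a finite complex. The map to $X$ extends over $Y'$
because $X^S$ is connected. By Proposition~\ref{prop:phantom},
$\delta_{L|Y'}=0$. So there is a map $t\colon L|Y'\to\one$ which is the
identity at the base point. At the center of a cell of $Y$, it is a map of
$K_H$-modules whose restriction to each Cartan subgroup is an equivalence. By
Lemma~\ref{lem:dense}, it is an equivalence there, and hence on the whole
cell. Thus $t$ trivializes $L|Y$.

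(2) Consider the map $S^3\to K(\ZZ,3)\to X^G$ given by a generator and the
inclusion of constants. The restriction of $L$ to $S^3$ is an element of
$\pi_3BGL_1K^G=R(G)$. It vanishes on all cyclic subgroups by
Proposition~\ref{prop:cyclic}, so it is zero. We obtain a map
$\Sigma^3K_G\to Q_L$. For cyclic $C\subset G$, the map $S^3\to X^C$ is a
rational homology equivalence, and $f_C$ is zero on $\pi_1$. So the
Atiyah--Hirzebruch spectral sequence shows that $\Sigma^3\Phi^CK\to\Phi^CQ_L$
is a rational equivalence. The target is rational, and hence
$Q_L\simeq\Sigma^3K_G\wedge H\QQ$. The obstruction $\delta_L$ therefore lies in
\[
[\Sigma^2H\QQ,K^G]=\Hom(\QQ,R(G))=0,
\]
where we used $\pi_3K^G=0$. By Lemma~\ref{lem:thom}, $L$ is trivial.

(3) By Lemma~\ref{lem:dense}, $\Tw_G(X;K)$ is the limit of the spaces
$\Tw_G(Y_n;K)$. The Milnor sequence embeds $\lim^1\pi_1\Tw_G(Y_n;K)$ in
$\T_\CC(G)$. The twists in its image are trivial on each $Y_n$, so they have
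degree zero. All fixed point spaces of $Y_n$ are connected, so
$\pi_1\Tw_G(Y_n;K)$ is the multiplicative group $1+\tilde K^0_G(Y_n)$. By
Proposition~\ref{prop:ml}, this tower of countable groups is not
Mittag-Leffler. Such a tower has uncountable $\lim^1$ \cite{gray}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $X=X_G(\ZZ/2)$.

\emph{Groups of odd order.} This case includes the connected group of rank
zero. Here $X$ is equivalent to $K(\ZZ/2,2)$ with the trivial action. By
Lemma~\ref{lem:idem} and (C), $\T_\RR(G)$ is the set of $\psi$-invariant
idempotents of $R(G)/2$. The ring $R(G)\otimes\overline{\FF}_2$ is the ring of
class functions. Frobenius and $\psi$ permute its points by $g\mapsto g^2$ and
$g\mapsto g^{-1}$. So there are $2^b$ invariant idempotents.

\emph{Connected groups of rank at least two.} Let $L\in\Tw_G(X;KO)$ have
degree zero, and let $T$ be a maximal torus. By Proposition~\ref{prop:torus},
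the complexification $L_\CC$ is trivial after restriction to $T$. By (E),
$\delta_{L_\CC}=0$, so there is a map $t\colon L_\CC\to\one$ which is the
identity at the base point. After restriction to $T$ such a map is unique up
to homotopy, since $\tilde K^0_T(X)=0$ by Proposition~\ref{prop:norms}. So $t$
restricts to an equivalence. Every $S\subset G$ is conjugate into $T$, and
hence $t$ is itself an equivalence. As $\tilde K_G^0(X)=0$, it is unique, and
so $\psi t\simeq t$.

Let $N$ be the $KO$-module of $KO_G$-linear maps $Q_L\to KO_G$. Multiplication
by $t$ gives $\psi$-equivariant isomorphisms
$\pi_{-i}(N\wedge_{KO}K)\cong\tilde K^i_G(X)$. The Wood sequence becomes
\[
\pi_{-i-1}N\xrightarrow{\ \eta\ }\pi_{-i}N\xrightarrow{\ c\ }\tilde K^i_G(X).
\]
The realification $r$ satisfies $cr=1+\psi$ and $\eta r=0$. We have
$\delta_L\in\pi_{-1}N$ and $c\delta_L=0$. Since $\tilde K^2_G(X)=0$, it
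follows that $\delta_L=\eta^2x$ for some $x\in\pi_{-3}N$. The class $cx$ is
$\psi$-invariant, so $cx=cry$ for some $y$ by Proposition~\ref{prop:norms}.
Thus $x=ry+\eta x'$ for some $x'$, and $\delta_L=\eta^3x'=0$. We obtain a map
$L\to\one$ whose complexification is $t$. By (C) it is an equivalence.

\emph{Groups of even order, and connected groups of rank one.} In these groups
every $S$ is finite cyclic or a circle. Let $\F$ be the family of finite
subgroups of odd order. Let $X'\subset X$ be the dense subobject which
contains all of $X^H$ if $H$ is topologically cyclic, and only the base point
component otherwise. The group $\pi_0X^S=\widehat S/2$ is zero for $S\in\F$,
and is $\ZZ/2$ otherwise. Restriction between two groups of the second kind is
an isomorphism. So there is a pointed map $f\colon X'\to\tilde E\F$ which
sends the nonzero components to the second cone point. On $S$-fixed points,
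$f$ is the projection to $\pi_0$.

Let $L$ be a twist over $\tilde E\F$. By \eqref{eq:phi} and
\eqref{eq:acyclic}, $f$ induces an equivalence of Thom spectra. A
trivialization of $f^*L$ therefore descends to a map $L\to\one$, which is an
equivalence by Lemma~\ref{lem:dense}. Thus $f^*$ is injective on equivalence
classes of twists. The Mayer--Vietoris sequence of
$\tilde E\F=*\cup_{E\F}*$ now gives an injection
\[
KO^0_G(E\F)^\times/RO(G)^\times\hookrightarrow\T_\RR(G).
\]
Since $RO(G)$ is countable, it suffices to find uncountably many units in
$KO^0_G(E\F)$. Write $E\F$ as an increasing union of finite complexes $E_n$.
Every unit of $\lim KO^0_G(E_n)$ lifts to $KO^0_G(E\F)$, and the lift is a
unit because it is one on each orbit. Note also that an element of $RO(G)$
which vanishes on the isotropy groups of $E_n$ is nilpotent in $KO^0_G(E_n)$.

Let $G$ be finite of even order. By Artin induction, there is $x\in RO(G)$
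whose character is a nonzero even integer $d$ on the elements of even order
and is zero elsewhere. The series $1+\sum_{i\ge1}a_ix^i$ with
$a_i\in\{0,1\}$ are units of $\lim KO^0_G(E_n)$. Restrict them to
$K^0(B\ZZ/2)$ for a subgroup of order two, and evaluate at its generator. The
results are the distinct $2$-adic integers $1+\sum a_id^i$.

Let $G$ be connected of rank one, with maximal torus $T$. Let $q$ be the
identity character if $G=U(1)$, and a root otherwise. Then $y=q+q^{-1}$ lies
in $RO(G)$. The element $\epsilon_d=2-q^d-q^{-d}\in\ZZ[y]$ vanishes on the
subgroups of order dividing $d$. So there is a ring map
\[
\widehat B=\lim_{d\text{ odd},\,k}\ZZ[y]/(\epsilon_d^k)
\longrightarrow\lim_nKO^0_G(E_n).
\]
Its composite with restriction to $K^0(BT)$ is Taylor expansion at the
identity, which is injective by Lemma~\ref{lem:taylor}. By
Lemma~\ref{lem:units1}, $\widehat B$ has uncountably many units.
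\end{proof}

\section{Appendix: units in completed representation rings}

Let $T$ be a torus, and put $\Lambda=\widehat T$ and $R=\ZZ[\Lambda]$. Let
$D\subset\Lambda$ be a nonempty union of nonzero cosets of $2\Lambda$. Define
$\widehat R_D=\lim R/(e)$, where $e$ runs over the finite products of elements
$1-\alpha$ with $\alpha\in D$, repetitions allowed. Taylor expansion at the
identity maps $\widehat R_D$ to the completed symmetric algebra on
$\Lambda\otimes\QQ$. We write $\varphi_d$ for the $d$th cyclotomic polynomial.
In rank one the following lemma is due to Habiro \cite{habiro}, and we adapt
his argument; see \cite{manin} for other versions in several variables.

\begin{lemma}\label{lem:taylor}
Taylor expansion at the identity is injective on $\widehat R_D$.
\end{lemma}
\begin{proof}
For $g\in T$ of odd order, let $\q_g\subset R$ be the kernel of evaluation at
$g$. The set $D$ is closed under odd multiples, so some character in $D$ is
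trivial on $g$. Hence $\widehat R_D$ maps to $\widehat R_g=\lim R/\q_g^k$. The
rings $R$ and $R/\q_g\cong\ZZ[\zeta]$ are regular, so each $\q_g^k/\q_g^{k+1}$
is projective over $R/\q_g$. Thus $\q_g$ is the only associated prime of
$R/\q_g^k$. By Krull's intersection theorem, $\widehat R_g$ injects into
$R^\wedge_\m$ for every maximal ideal $\m\supset\q_g$.

Let $x\in\widehat R_D$ have zero Taylor series, so that it vanishes in
$\widehat R_1$. Suppose that a prime $p$ divides the order of $g$, and let
$g'$ be the prime-to-$p$ part of $g$. Then $\q_g$ and $\q_{g'}$ lie in a
common maximal ideal. By induction on the order of $g$, the element $x$
vanishes in every $\widehat R_g$.

Let $x_e\in R$ represent $x$ modulo $e$. Then $x_e\in(e)+\q_g^k$ for all $g$
and $k$, so $e$ divides $x_e$ in each localization $R_{\q_g}$. Every prime
factor of $e$ has the form $\varphi_d(\gamma)$ with $\gamma\in\Lambda$
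primitive and $d$ odd, and so it lies in some $\q_g$. Since $R$ is factorial,
$e$ divides $x_e$.
\end{proof}

\begin{proposition}\label{prop:units2}
If $T$ has rank at least $2$, then $\widehat R_D^\times=R^\times$.
\end{proposition}
\begin{proof}
Let $u$ be a unit. Its Taylor series has constant term $\pm1$ and linear term
in $\Lambda$. After dividing by a unit of $R$, we may assume that the series
is $\exp(\phi_2+\phi_3+\cdots)$, where $\phi_j$ is a homogeneous polynomial of
degree $j$. Let $v$ be a cocharacter orthogonal to some $\alpha\in D$.
Restriction along $v$ factors through $R/(1-\alpha)$, so it extends to a map
$\widehat R_D\to\ZZ[q^{\pm1}]$. The image of $u$ is a unit with constant term
one, hence a power of $q$. So $\phi_j(v)=0$ for all $j\ge2$. Thus $\phi_j$
vanishes on the hyperplanes $\alpha^\perp$ for $\alpha\in D$. There are
infinitely many of these, since the rank is at least two. Hence $\phi_j=0$,
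and $u=1$ by Lemma~\ref{lem:taylor}.
\end{proof}

Now let $\Lambda=\ZZ$ and let $D$ be the set of odd integers. The ring
$\ZZ[q^{\pm1}]$ is free over $\ZZ[y]$ on $1$ and $q$, and
$\epsilon_d=-q^{-d}(q^d-1)^2$. So the ring $\widehat B$ of the previous
section is a subring of $\widehat R_D$.

\begin{lemma}\label{lem:units1}
The ring $\widehat B$ has uncountably many units.
\end{lemma}
\begin{proof}
For $n\ge2$ let $d$ be the odd part of $n!$, and put
$B_n=\ZZ[y]/(\epsilon_d^n)$. Then $\widehat B=\lim B_n$. For distinct primes
$a,b>n$ put
\[
u_{a,b}=q^{-(a-1)(b-1)/2}\,\frac{(q^{ab}-1)(q-1)}{(q^a-1)(q^b-1)}\in\ZZ[y].
\]
The fraction is $\varphi_{ab}(q)$, which has no root in common with $q^d-1$ in
any field. So $u_{a,b}$ is a unit of $B_n$. For $m\ge n$, let
$U_{n,m}\subset B_n^\times$ be generated by the $u_{a,b}$ with $a,b>m$. We
claim that, for large $m$, this group is finitely generated and independent of
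$m$.

The substitutions $q=\zeta e^h$ with $\zeta^d=1$ embed $B_n^\times$ in
$\prod_\zeta(\CC[h]/h^{2n})^\times$. Fix invertible residue classes for $a$
and $b$ modulo $2d$. In each factor, the constant term of $u_{a,b}$ is then
fixed. After division by it, the coefficients of the logarithm are polynomials
in $a$ and $b$. So, for some $k$, there is a homomorphism from
$\ZZ^{(k+1)^2}$ to the product which sends $v(a,b)=(a^ib^j)_{0\le i,j\le k}$
to $u_{a,b}$. Let $\mathcal L_m$ be the span of the $v(a,b)$, where $a,b>m$
are distinct primes in the chosen classes.

Put $m_0=\max(k+1,2d,n)$ and let $m\ge m_0$. We apply Dirichlet's theorem on
primes in progressions. For $p\le m_0$, it shows that
$\mathcal L_m\otimes\ZZ_p$ is spanned by the vectors $v(a,b)$, where $a$ and
$b$ run over all $p$-adic units in the chosen classes. For $p>m_0$, it shows
that all pairs of nonzero residues modulo $p$ occur, so that
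$\mathcal L_m\otimes\ZZ_p=\ZZ_p^{(k+1)^2}$ by the Vandermonde determinant.
Hence $\mathcal L_m$ does not depend on $m\ge m_0$. There are finitely many
pairs of residue classes, and the claim follows.

Let $U_n$ be the stable value of $U_{n,m}$. The maps $U_{n+1}\to U_n$ are
onto. At $\zeta=1$ we have
\[
\log u_{a,b}(e^h)=\sum_{j\ge1}c_j\,(a^{2j}-1)(b^{2j}-1)\,h^{2j},
\]
where $\sum c_jh^{2j}=\log\frac{\sinh(h/2)}{h/2}$. Each $c_j$ is a nonzero
multiple of an even-index Bernoulli number, so it is not zero. The polynomials
$(a^{2j}-1)(b^{2j}-1)$ for $1\le j<n$ are linearly independent, so $U_n$ has
rank at least $n-1$. Hence infinitely many of the surjections
$U_{n+1}\to U_n$ have nontrivial kernel. The group
$\lim U_n\subset\widehat B^\times$ is therefore uncountable.
\end{proof}

\end{document}
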